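# Discreteness of charge and the Nernst heat theorem for the Casimir interaction of conducting dielectrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lifshitz theory assigns a nonzero Casimir entropy at zero temperature to dielectrics whose charge carriers lose their mobility on cooling but do not disappear. It is shown that no passive linear response, however nonlocal, removes this defect unless static screening disappears as well. The carriers are then treated as discrete charges hopping between sites with continuously distributed energies, in doped layers of any finite thickness. For this model the Casimir entropy is proved to vanish at least linearly with temperature, at fixed carrier density, for arbitrary interactions and uniformly in the plate area. The Lifshitz formula with Debye screening is recovered from the same model in the limit of continuous charge and a narrow band of site energies. The residual entropy arises because the limits of continuous charge and zero temperature do not commute. Drift and diffusion currents are thus compatible with both thermal equilibrium and the third law.

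## 1. Introduction

The Lifshitz theory [1,2] expresses the Casimir free energy of two plates through their linear response to the electromagnetic field. Since 2005 this description has been known to conflict with thermodynamics for dielectrics. When their small dc conductivity is added to the permittivity, the Casimir entropy at $T\to0$ tends to a positive value that depends on the separation [3]. In [4–6] the theory was supplemented with screening by free carriers. In [7] (see also [8]) it was shown that screening restores the Nernst theorem if the carrier density $n$ vanishes with temperature, but not if $n$ stays finite and only the mobility vanishes. It was concluded there that drift and diffusion currents violate thermal equilibrium and should be left out of the theory.

The answers proposed so far either change the premise or waive the test. In [6,9] it was argued that the density of carriers able to move does vanish. In [10] disordered bodies were set aside as being out of equilibrium, and in [11] the analogous residual entropy of metals was ascribed to frozen disorder. Favourable results were obtained for temperature-independent permittivities [12] and for spatially dispersive metals [13]. None of these works proves the Nernst theorem in equilibrium for a dielectric whose carriers persist. The problem is now called the Casimir conundrum [14], and in 2026 it is still given as a reason to omit the dc conductivity [15].

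In this paper we first extend the negative result of [7] from one model to all passive linear responses and turn it into a necessary and sufficient condition. We then go beyond linear response and prove the Nernst theorem for the standard lattice-gas model of hopping carriers with a continuous distribution of site energies. This is the main result, given by (16). It applies to doped layers of any finite thickness, for which the Lifshitz theory has exactly the residual entropy found in [7]. Finally, we identify the approximation that creates this entropy.

In Sec. 2 the Lifshitz theory is tested for an arbitrary response of the carriers. Sec. 3 introduces the model with discrete charges, and Sec. 4 proves its consistency with thermodynamics. In Sec. 5 the Lifshitz formula with screening is derived from this model. Sec. 6 contains the conclusions and the limitations of the results. Gaussian units are used.

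## 2. Thermodynamic test of the Lifshitz theory for an arbitrary response of charge carriers

The Lifshitz free energy per unit area of two identical semispaces at a separation $a$ is

$$
\mathcal F(a,T)=\frac{k_BT}{2\pi}\sum_{l=0}^{\infty}{}'\int_0^\infty k\,dk\sum_{\alpha={\rm TM,TE}}\ln\left[1-r_\alpha^2(i\xi_l,k)\,e^{-2aq_l}\right].\tag{1}
$$

Here $\xi_l=2\pi k_BTl/\hbar$, $q_l^2=k^2+\xi_l^2/c^2$, and the prime halves the term with $l=0$. The reflection coefficients in that term are understood as limits $\xi\to0$. The bound charges (the core) have the permittivity

$$
\varepsilon(i\xi)=1+\sum_j\frac{f_j}{\omega_j^2+\xi^2},\qquad \varepsilon_0=\varepsilon(0)<\infty,\qquad r_0=\frac{\varepsilon_0-1}{\varepsilon_0+1}.
$$

We reserve $\mathcal F$ and $S=-\partial\mathcal F/\partial T$ for plates without carriers. At fixed $a$ and low temperature they satisfy [3]

$$
\mathcal F(a,T)=E(a)+O(T^3),\qquad S(a,T)=O(T^2).\tag{2}
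$$

Let the carriers add a polarization $\chi\mathbf E$, where $\chi=\chi(i\xi,T)$ is a Hermitian operator. Quantities that include the carriers are marked with a tilde. We assume that $\chi$ is homogeneous, isotropic and mirror symmetric along the surface, so that the polarizations do not mix. Its nonlocality, depth profile and temperature dependence are arbitrary. We use the conditions

$$
\text{(a)}\quad\chi\ge0,\qquad\qquad\text{(b)}\quad\chi\le\sigma(T)/\xi .\tag{3}
$$

Condition (a) follows from the Kramers–Kronig relation for a passive nonmagnetic medium. Condition (b), which bounds the conductivity by $\sigma(T)$, is needed only for the converse statement below.

Both conditions hold for the drift and diffusion model of [5,7]. With no current through the surface, that model has

$$
\chi=\left[\frac{\xi(1+\xi/\gamma)}{\sigma}-\frac1x\nabla\nabla\cdot\right]^{-1},\qquad x=\frac{\varepsilon_0\kappa^2}{4\pi},
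$$

where $\gamma$ is the relaxation rate, $1/\kappa$ is the screening length, and the operator $-\nabla\nabla\cdot$ is nonnegative.

The reflection coefficients can be compared without calculating them. (Monotonicity of the Casimir energy in the susceptibility is familiar from the scattering approach [16].) For fields in the plate $z<0$ with a lateral wave vector $\mathbf k$, put

$$
\tilde Y_\alpha=\min_{\mathbf E}\left\{\int_{-\infty}^0dz\left[\frac{c^2}{\xi^2}|\nabla\times\mathbf E|^2+\varepsilon(i\xi)|\mathbf E|^2\right]+4\pi(\mathbf E,\chi\mathbf E)\right\}.\tag{4}
$$

The tangential field at $z=0$ is fixed to be a unit vector, parallel to $\mathbf k$ for TM and perpendicular to it for TE. The minimizing field solves the Maxwell equations. Integration by parts shows that $\tilde Y_\alpha$ is $c/\xi$ times the ratio of the tangential magnetic and electric fields at the surface. Matching to the field in the gap gives

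$$
|\tilde r_\alpha|=\frac{\tilde Y_\alpha-Y^{\rm vac}_\alpha}{\tilde Y_\alpha+Y^{\rm vac}_\alpha},\qquad Y^{\rm vac}_{\rm TM}=\frac1q,\qquad Y^{\rm vac}_{\rm TE}=\frac{c^2q}{\xi^2}.
$$

At $\chi=0$ these are the Fresnel coefficients. Since $\varepsilon\ge1$, conditions (a) and (b) imply, respectively, the last two inequalities in

$$
Y_\alpha^{\rm vac}\le Y_\alpha\le\tilde Y_\alpha\le\left(1+\frac{4\pi\sigma}{\xi}\right)Y_\alpha .\tag{5}
$$

Under (a), therefore, the carriers can only lower each term of (1). Separating the TM term with $l=0$, we obtain

$$
\tilde{\mathcal F}=\mathcal F-k_BT\Delta-R,\qquad R\ge0,\qquad
\Delta=\frac1{4\pi}\int_0^\infty k\,dk\,\ln\frac{1-r_0^2e^{-2ak}}{1-\tilde r_{\rm TM}^2(0,k)e^{-2ak}} .\tag{6}
$$

As $r_0\le\tilde r_{\rm TM}(0,k)\le1$, the integrand is nonnegative and

$$
0\le\Delta\le\Delta_{\max}=\frac{\zeta(3)-{\rm Li}_3(r_0^2)}{16\pi a^2}.
$$

Now we estimate $R$ under (b). The TE term with $l=0$ vanishes, because by (4) $|\tilde r_{\rm TE}|$ does not exceed its value for the local permittivity $\varepsilon+4\pi\sigma/\xi$. For $l\ge1$ write $|r|=\tanh(s/2)$ with $s=\ln(Y/Y^{\rm vac})$. Then

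$$
-\frac{\partial}{\partial s}\ln\left(1-r^2e^{-2aq}\right)=\frac{|r|(1-r^2)e^{-2aq}}{1-r^2e^{-2aq}}\le e^{-2aq}.
$$

By (5), the carriers increase $s$ by at most $4\pi\sigma/\xi_l=2\hbar\sigma/(k_BTl)$. Integrating over $k$ and putting $\tau=4\pi ak_BT/(\hbar c)$, we find

$$
R\le\frac{\hbar\sigma}{2\pi a^2}\sum_{l=1}^\infty\left(\frac1l+\tau\right)e^{-\tau l}\le\frac{\hbar\sigma}{2\pi a^2}\left[1+\ln\left(1+\frac1\tau\right)\right].\tag{7}
$$

In a dielectric the carriers freeze at $T=0$, by which we mean that $\tilde{\mathcal F}\to E(a)$. From (2) and (6), the entropy averaged over temperatures below $T$ is

$$
\tilde S_{\rm av}\equiv\frac{E(a)-\tilde{\mathcal F}(a,T)}{T}=k_B\Delta+\frac RT+O(T^2).\tag{8}
$$

The Nernst theorem requires $\tilde S_{\rm av}\to0$. Since $R\ge0$, it requires $\Delta\to0$. By dominated convergence this is equivalent to

$$
\tilde r_{\rm TM}(0,k)\to r_0\quad\text{as }T\to0\tag{9}
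$$

in measure on every finite interval of $k$. Conversely, if (b) holds with $\sigma(T)\ln T=o(T)$, then $R/T\to0$ by (7), and (9) is also sufficient for $\tilde S_{\rm av}\to0$.

Thus the Lifshitz free energy can be free of a term linear in $T$ only if static screening by the carriers disappears. The necessity does not depend on the boundary conditions, the statistics of the carriers or the rate at which the conductivity vanishes.

As an application, let the carriers occupy only a surface layer of thickness $d$. The static potential obeys $\varphi''=p^2\varphi$, with $p^2=k^2+\kappa^2$, in the layer and $\varphi''=k^2\varphi$ behind it. Hence

$$
\tilde r_{\rm TM}(0,k)=\frac{\varepsilon_0K-k}{\varepsilon_0K+k},\qquad K=p\,\frac{k+p\tanh pd}{p+k\tanh pd}.\tag{10}
$$

We denote the corresponding $\Delta$ by $\Delta_d(x)$. For Debye screening, $x=e^2n/(k_BT)$. If $n$ is fixed and the mobility vanishes exponentially, the coefficient (10) tends to unity and

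$$
\tilde S_{\rm av}\to k_B\Delta_{\max}>0\qquad\text{for every }d>0.\tag{11}
$$

This is the residual entropy of [7, equation (31)]. The paradox is therefore fully present for layers of finite thickness.

## 3. Equilibrium model with discrete charge carriers

We describe the carriers as a lattice gas, as is customary for ionic conductors and lightly doped semiconductors [17]. Each plate has a doped surface layer of area $A$ and thickness $d$, with $n_s$ sites per unit volume. There are $N=2n_sdA$ sites in all. Site $i$ has an occupation number $n_i=0,1$, an energy $u_i$ and a charge $Q_i=e(n_i-\nu_i)$ spread over a small region. The constants $\nu_i$ describe the compensating background.

The core oscillators and the retarded electromagnetic field are fully quantized [18]. Their Hamiltonian $H_0$ is quadratic and yields the free energy $\mathcal F$ of Sec. 2. In the Coulomb gauge the total Hamiltonian is

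$$
H=H_0+\sum_i\left(u_in_i+Q_i\Phi_i\right)+V(\{n_i\}).
$$

Here $\Phi_i$ is the potential created at site $i$ by the core polarization. The function $V$ contains the direct Coulomb energy of the carriers and any short-range interactions.

All $n_i$ commute with $H$, and $\Phi_i$ is linear in the oscillator coordinates. For each set $\{n_i\}$ we shift these coordinates to their positions of static equilibrium. This unitary transformation removes the linear term and leaves $H_0+H_c$, where

$$
H_c=\sum_iu_in_i+U_a(\{n_i\}),\qquad U_a=\frac12\sum_{i,j}Q_iG_{ij}Q_j+U_{\rm short}.\tag{12}
$$

The matrix $G_{ij}$ is the electrostatic Green function of the two semispaces with permittivity $\varepsilon_0$, averaged over the sites. It includes all image forces. The same separation was made for immobile charges in [19].

The partition function factorizes, and the exact Casimir free energy per unit area is

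$$
\mathcal F_{\rm ex}(a,T)=\mathcal F(a,T)+\frac{\overline{F_c(a,T)}-\overline{F_c(\infty,T)}}{A},\qquad F_c=-k_BT\ln\sum_{\{n_i\}}e^{-\beta H_c}.\tag{13}
$$

Here $\beta=1/(k_BT)$ and the bar denotes the average over disorder. The number of carriers in each plate may be fixed by setting $U_a=+\infty$ for all other configurations.

A weak coupling to phonons makes the carriers jump between sites at rates that obey detailed balance with respect to $H_c$ [20]. These jumps produce a drift current in an applied field and a diffusion current in a density gradient. The rates may contain a common factor $\exp(-C/k_BT)$, so that the mobility vanishes at fixed $n$, which is the situation considered in [7].

Whatever the rates, the Gibbs distribution is stationary, and in it each jump occurs as often as its reverse. The mean current on every bond and the mean heat flow to the reservoir are both zero. The ability to conduct therefore does not disturb equilibrium, and the rates do not enter (13).

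We make one assumption about the disorder. *Given the interactions and all the other site energies, each $u_i$ has a probability density not exceeding a constant $g$.* For independent energies spread uniformly over a band of width $W$, as in [17], one has $g=1/W$. The width may be arbitrarily small compared with the Coulomb energies.

## 4. Consistency of the model with thermodynamics

Let $S_c=-\partial F_c/\partial T$. It equals $k_B$ times the Shannon entropy of the Gibbs distribution of $\{n_i\}$. This entropy is nonnegative and does not exceed the sum of the entropies of the individual sites:

$$
0\le S_c\le k_B\sum_{i=1}^N\left[-P_i\ln P_i-(1-P_i)\ln(1-P_i)\right],\tag{14}
$$

where $P_i=\langle n_i\rangle$ is the exact thermal average.

Split the partition function according to the value of $n_i$, writing it as $Z_0+e^{-\beta u_i}Z_1$. Neither $Z_0$ nor $Z_1$ depends on $u_i$. If either is zero, the site contributes nothing to (14). Otherwise

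$$
P_i=\frac1{1+e^{\beta(u_i-\mu_i)}},\qquad\mu_i=k_BT\ln\frac{Z_1}{Z_0}.
$$

All interactions, including those across the gap, enter only through the shift $\mu_i$, which is independent of $u_i$. The $i$th term of the sum in (14) is $h(\beta u_i-\beta\mu_i)$, where

$$
h(t)=\ln\left(1+e^{-|t|}\right)+\frac{|t|}{1+e^{|t|}},\qquad\int_{-\infty}^\infty h(t)\,dt=\frac{\pi^2}3 .
$$

Now we average this term over $u_i$ with everything else fixed. Replacing the probability density by its bound $g$ gives at most $\pi^2gk_BT/3$, whatever the value of $\mu_i$. Averaging over the remaining disorder and summing over sites, we obtain

$$
0\le\overline{S_c(a,T)}\le NbT,\qquad b=\frac{\pi^2}3gk_B^2.\tag{15}
$$

Averaging over a single site energy is the device of Wegner's estimate [21], and the right-hand side is the known entropy of independent two-level systems [22]. The inequality (15) is elementary, and we claim no priority for it as a statement about lattice gases. Its value here is that it does not involve $U_a$.

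In particular, (15) holds both at the separation $a$ and at infinite separation. The two entropies lie in the same interval, so their difference is at most $NbT$ in magnitude. From (13), the Casimir entropy per unit area $S_{\rm ex}=-\partial\mathcal F_{\rm ex}/\partial T$ satisfies

$$
\boxed{\;\left|S_{\rm ex}(a,T)-S(a,T)\right|\le\frac{2\pi^2}{3}\,g\,n_sd\,k_B^2T\;}\tag{16}
$$

for all $a$, $T$ and $A$. Together with (2), this gives $S_{\rm ex}\to0$ as $T\to0$. The Nernst theorem is satisfied at fixed carrier density, in contrast to (11).

The bound does not contain $A$, so the area may be sent to infinity before $T\to0$. Integrating it over temperature shows that the thermal correction to the free energy is $O(T^2)$. The same is then true of the work done by the Casimir force between any two separations. The proof of (15) did not use the geometry, so the contribution of the carriers vanishes also for dissimilar bodies of any shape.

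The result holds for a single macroscopic sample, and not only on average. Let the $u_i$ be independent, with variances at most $v$, and let $U_a$ be given. Changing one $u_i$ by $\delta u$ changes $F_c$ by at most $|\delta u|$. The Efron–Stein inequality [23] then gives ${\rm Var}\,F_c\le Nv$. Since $S_c$ increases with temperature, for any $\delta>0$ we have

$$
S_c(T)\le\frac{F_c(T)-F_c(T+\delta)}{\delta}.\tag{17}
$$

The mean of the right-hand side is at most $Nb(T+\delta/2)$, and its standard deviation is at most $2\sqrt{Nv}/\delta$. Taking $\delta\propto N^{-1/4}$, we conclude that (16) holds for an individual sample, up to a term $o(1)$, with probability tending to one as $A\to\infty$.

The power of $T$ in (16) cannot be improved in general. Take one site in each plate, with independent energies uniform on $(-W/2,W/2)$. Let the interaction be $U_a=V_a(n_1-\frac12)(n_2-\frac12)$ with $0<V_a<W$. At low $T$ the entropy comes from the lines in the $(u_1,u_2)$ plane on which two ground states cross. Four of them are parallel to the axes and have length $(W-V_a)/2$ each. The fifth is diagonal, with projection $V_a$. Each contributes $\pi^2k_B^2T/(3W^2)$ per unit projected length. Therefore

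$$
\overline{S_c(a,T)}-\overline{S_c(\infty,T)}=-\frac{\pi^2V_a}{3W^2}\,k_B^2T+O(T^2).
$$

Finally, we compare (16) with (11). The contribution of the carriers is certainly smaller than the Lifshitz residual entropy at temperatures below

$$
T^*=\frac{3\left[\zeta(3)-{\rm Li}_3(r_0^2)\right]}{32\pi^3k_B\,g\,n_sd\,a^2}.\tag{18}
$$

For $\varepsilon_0=11.7$, $n_s=10^{15}\,{\rm cm}^{-3}$, $1/g=10\,$meV, $d=1\,\mu$m and $a=100\,$nm, one has $T^*\approx14\,$mK. This is a sufficient condition, and deviations from the Lifshitz theory may begin at higher temperatures.

## 5. The Lifshitz theory with screening as the limit of continuous charge

It remains to show that (11) and (16) refer to the same physical system. We divide the doped layers into cubic cells of side $w$, each containing $M$ sites, so that $n_s=M/w^3$. The charge $e(n_i-\frac12)$ of a site is spread over its cell. There are no short-range forces and no constraint on the number of carriers. The $u_i$ are independent and uniform on $(-W/2,W/2)$.

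By the symmetry $n_i\to1-n_i$, $u_i\to-u_i$, the mean carrier density is $n=n_s/2$ at every temperature. The bound (16) holds for every $M$. We now take the limit of continuous charge,

$$
M\to\infty,\qquad e\to0,\qquad\Lambda=e^2n_s/4={\rm const},\tag{19}
$$

at fixed $T$, $w$ and $A$.

Let $y$ be the vector of the cell charges divided by $w^{3/2}$. Then $U_a=\frac12y\cdot\hat G_ay$, where $\hat G_a\ge0$ is the electrostatic Green operator restricted to functions constant on cells. Up to a term independent of $a$,

$$
F_c=-k_BT\ln\langle e^{-\beta U_a}\rangle_0,
$$

where $\langle\cdot\rangle_0$ is the thermal average at $U_a=0$. In this average the occupations are independent. The variable $n_i-\frac12$ has mean $-m_i/2$ and variance $(1-m_i^2)/4$, with $m_i=\tanh(\beta u_i/2)$. We put

$$
\theta=\overline{m_i^2}=1-\frac{4k_BT}W\tanh\frac W{4k_BT},\qquad x=\beta\Lambda(1-\theta)=\frac{4\Lambda}W\tanh\frac W{4k_BT}.\tag{20}
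$$

Write $y=y_0+\delta y$ with $y_0=\langle y\rangle_0$. Each component of $y_0$ and of $\delta y$ is a sum of $M$ independent terms of order $M^{-1/2}$. By the central limit theorem, the components of the frozen part $y_0$ become independent Gaussian variables of variance $\Lambda\theta$. For given site energies, those of the thermal part $\delta y$ become independent Gaussian variables. Their variance tends to $\Lambda(1-\theta)$ by the law of large numbers.

The function $e^{-\beta U_a}$ is bounded and has a bounded gradient in $y$. Hence $\langle e^{-\beta U_a}\rangle_0$ approaches, uniformly in $y_0$, the Gaussian integral

$$
\det(1+x\hat G_a)^{-1/2}\exp\left[-\frac\beta2\,y_0\cdot\hat G_a(1+x\hat G_a)^{-1}y_0\right].
$$

Jensen's inequality gives $0\le-k_BT\ln\langle e^{-\beta U_a}\rangle_0\le\langle U_a\rangle_0$. The mean square of $\langle U_a\rangle_0$ is bounded uniformly in $M$, because the fourth moments of $y_0$ are. The limit may therefore be interchanged with the disorder average of the logarithm. As a result,

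$$
\mathcal F_{\rm ex}\to\mathcal F+k_BT\,\mathcal G(x)+\Lambda\theta\,\mathcal G'(x),\qquad
\mathcal G(x)=\frac1{2A}\ln\frac{\det(1+x\hat G_a)}{\det(1+x\hat G_\infty)}.\tag{21}
$$

For $w\to0$ and $A\to\infty$ we use the standard evaluation of such determinants (see, e.g., [19]). The quantity $\det(1+x\hat G_a)$ is the ratio of the determinants of the Poisson operator with and without the term $4\pi x$ in the doped layers. At each $\mathbf k$, the $a$-dependent factor of either determinant is $1-r^2e^{-2ak}$. Here $r$ is the corresponding static reflection coefficient, namely (10) or $r_0$. Thus $\mathcal G(x)=-\Delta_d(x)$. Since $\Lambda\theta=\Lambda-k_BTx$, the limiting free energy is

$$
\mathcal F_{\rm cont}=\mathcal F-k_BT\Delta_d(x)-(\Lambda-k_BTx)\,\Delta_d'(x).\tag{22}
$$

The last term is the interaction of frozen charges, of the kind studied in [19]. Here its weight depends on temperature and is fixed by the same $x$ that determines the screening.

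For $W\ll k_BT$ we have $\theta\approx(W/k_BT)^2/48$. As $W\to0$, the last term of (22) therefore disappears and $x\to e^2n/(2k_BT)$. This is the Debye value, with the factor 1/2 due to single occupancy at half filling. Equation (22) then becomes the Lifshitz formula (6) with the screened coefficient (10). Only the remainder $R$ is absent, since the jumps were treated as slow, and by (7) it is exponentially small for activated conduction. The theory tested in [7] is thus the limit of our model.

We now check that disorder alone does not remove the paradox. At fixed $W$ and $T\to0$, the parameter $x$ tends exponentially fast to $x_0=4\Lambda/W$. From (22),

$$
S_{\rm cont}(a,0)=k_B\left[\Delta_d(x_0)-x_0\Delta_d'(x_0)\right].\tag{23}
$$

To estimate the second term, note that

$$
\varepsilon_0K=\min_{\varphi(0)=1}\left[\varepsilon_0\int_{-\infty}^0(\varphi'^2+k^2\varphi^2)\,dz+4\pi x\int_{-d}^0\varphi^2\,dz\right].
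$$

So $K$ is a positive, increasing and concave function of $x$, and $0\le x\,\partial_xK\le K$. For the coefficient $r$ in (10) this gives $0\le x\,\partial_xr\le1-r$. Consequently,

$$
0\le x\Delta_d'(x)\le\frac1{2\pi}\int_0^\infty k\,dk\,e^{-2ak}\,\frac{1-r}{1-r^2e^{-2ak}} .
$$

The last fraction is at most unity and tends to zero at each $k>0$ as $x\to\infty$. By dominated convergence $x\Delta_d'(x)\to0$. For a narrow band, (23) is therefore close to $k_B\Delta_{\max}$.

Thus, if $T\to0$ is taken first, the Casimir entropy vanishes for every $M$ and every $W>0$. If the charge is first made continuous, a residual entropy remains, and it tends to the value (11) as $W\to0$. The two limits do not commute.

## 6. Conclusions and discussion

We have shown that the Lifshitz theory violates the Nernst theorem for any passive linear response of freezing carriers that retains static screening at $T\to0$. No refinement of the reflection coefficients within this class can resolve the problem raised in [7].

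We have also proved that the problem is absent when the carriers are discrete and their site energies are continuously distributed. Their density may stay finite, they may drift and diffuse, and their interactions may be arbitrarily strong. In this model the residual entropy is not caused by a departure from equilibrium, as was proposed in [7,8]. It appears only when the charge fluctuations are replaced by Gaussian ones.

This has a simple interpretation. The Gaussian description presupposes many thermally active sites in the volume $a^2d$ that takes part in one fluctuation. Their number is of order $gn_sda^2k_BT$ and goes to zero with temperature even at constant $n$. The temperature (18) is reached when this number becomes small.

The results have three limitations.

First, (16) grows with $d$. It covers every plate of finite thickness, and even $d\to\infty$ with $dT\to0$. We have not proved the Nernst theorem when $d\to\infty$ is taken first.

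Second, the hopping is incoherent. A tunnelling term of norm at most $NJ$ added to $H_c$ shifts $F_c$ by at most $NJ$. Optimizing $\delta$ in (17) then gives only $\overline{S_c}\le N(bT+2\sqrt{bJ})$. This bounds the residual entropy for weak tunnelling but does not show that it is zero. Metals are outside the model.

Third, all the results concern complete equilibrium, as does the Nernst theorem itself. A real sample may not reach it during a measurement. We have made no comparison with the experiments discussed in [7], and the disagreements reported there are not addressed here.

Within these limits, the third law gives no reason to omit the charge carriers of a dielectric from the theory of dispersion forces.

## References

[1] Lifshitz E M 1956 *Sov. Phys. JETP* **2** 73

[2] Dzyaloshinskii I E, Lifshitz E M and Pitaevskii L P 1961 *Adv. Phys.* **10** 165

[3] Geyer B, Klimchitskaya G L and Mostepanenko V M 2005 *Phys. Rev.* D **72** 085009

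[4] Pitaevskii L P 2008 *Phys. Rev. Lett.* **101** 163202

[5] Dalvit D A R and Lamoreaux S K 2008 *Phys. Rev. Lett.* **101** 163203

[6] Svetovoy V B 2008 *Phys. Rev. Lett.* **101** 163603

[7] Klimchitskaya G L 2008 Problems and paradoxes of the Lifshitz theory, arXiv:0811.4398

[8] Mostepanenko V M *et al.* 2009 Why screening effects do not influence the Casimir force, arXiv:0905.0870

[9] Dalvit D A R and Lamoreaux S K 2008 arXiv:0812.1056

[10] Pitaevskii L P 2010 Casimir-Lifshitz forces and entropy, arXiv:1010.0537

[11] Intravaia F and Henkel C 2009 On the Casimir entropy between 'perfect crystals', arXiv:0911.3489

[12] Ellingsen S A 2007 Nernst's heat theorem for Casimir-Lifshitz free energy, arXiv:0710.1015

[13] Reiche D, Busch K and Intravaia F 2018 Quantum thermodynamics of overdamped modes in local and spatially dispersive materials, arXiv:1805.11353

[14] Mostepanenko V M 2021 Casimir puzzle and Casimir conundrum: discovery and search for resolution, arXiv:2104.01460

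[15] Klimchitskaya G L and Mostepanenko V M 2026 arXiv:2609.03841

[16] Kenneth O and Klich I 2006 *Phys. Rev. Lett.* **97** 160401; Rahi S J, Kardar M and Emig T 2010 *Phys. Rev. Lett.* **105** 070404

[17] Efros A L and Shklovskii B I 1975 *J. Phys.* C **8** L49

[18] Huttner B and Barnett S M 1992 *Phys. Rev.* A **46** 4306

[19] Naji A, Dean D S, Sarabadani J, Horgan R R and Podgornik R 2010 *Phys. Rev. Lett.* **104** 060601

[20] Miller A and Abrahams E 1960 *Phys. Rev.* **120** 745

[21] Wegner F 1981 *Z. Phys.* B **44** 9

[22] Anderson P W, Halperin B I and Varma C M 1972 *Phil. Mag.* **25** 1; Phillips W A 1972 *J. Low Temp. Phys.* **7** 351

[23] Efron B and Stein C 1981 *Ann. Statist.* **9** 586
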